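\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\ccV}{\mathscr V}

\title{Finite Horizon Mean Field Games on Networks:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Achdou, Dao, Ley and Tchou on existence,
uniqueness and regularity for stochastic mean field games on a network, with a Lipschitz
Hamiltonian and general Kirchhoff conditions. After a change of reference measure, both
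equations become Lipschitz perturbations of one self-adjoint heat equation, which is
handled by an eigenfunction expansion. One assertion of the original statement is false:
the value function may fail to be $C^{2,1}$ at the vertices at the terminal time. We give
a counterexample and the necessary and sufficient compatibility condition. Everything else
is proved under the same or weaker hypotheses.
\end{abstract}

\section{Introduction and main results}

This work revisits the article \cite{ADLT} of Achdou, Dao, Ley and Tchou on mean field
games (MFGs) with a finite horizon on networks. In the theory of Lasry and Lions \cite{LL},
an equilibrium of a continuum of agents solves a backward Hamilton-Jacobi equation for the
value function $v$, coupled with a forward Fokker-Planck equation for the density $m$. On a
network, both equations need conditions at the vertices.

Second order MFGs on networks were studied in \cite{CCM,CM16}. General Kirchhoff
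conditions, for which $v$ is continuous at the vertices while $m$ jumps, were treated in
\cite{ADLT0} in the stationary case and in \cite{ADLT} in the evolutive case. Later works
deal with quasi-stationary games \cite{CM23}, where the Fokker-Planck theory is quoted
from \cite{ADLT}, and with stationary games with sticky vertices \cite{BC}. We know of no
other proof of the main theorem of \cite{ADLT}.

The original proof uses three Galerkin constructions. It solves the Hamilton-Jacobi
equation by truncation, a compactness argument and a comparison principle. For the
regularity of $v$, which is its main difficulty, it solves a nonlinear transmission problem
for $\partial v$ in a second pair of function spaces. It then recovers $v$ by integrating
along paths, and applies an embedding theorem of Amann and the Schauder theory of von Below
\cite{Below}.

The present proof replaces these steps by three observations.
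\begin{enumerate}
\item Let $\varphi$ be a positive weight with the jumps prescribed for $m$. In the space
$L^2(\Gamma,\varphi\,dx)$, the equations for $v$ and for $m/\varphi$ have the same
self-adjoint principal part. One Picard iteration gives existence, uniqueness and stability
for both.
\item A function with jumps at the vertices can be cut off at distance $\sqrt t$ from them.
With this splitting, the continuity of $\partial_tv$ is read from Duhamel's formula, and
that of $\partial^2v$ from the equation.
\item The energy estimates already give half a time derivative to $m$ and $\partial v$.
This is enough for the regularity of $m$.
\end{enumerate}
No result on parabolic equations is quoted. Apart from basic functional analysis, we use
only Schauder's fixed point theorem and the textbook embeddings in
Appendix~\ref{app}.

The tools are not new. The weight $\varphi$ comes from \cite{ADLT0,ADLT}, where it serves to
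build test functions and, in \cite{ADLT}, a Galerkin basis. Forms and semigroups on networks
are standard, see \cite{Mug} and, for MFGs, \cite{CM16}. Formula \eqref{eq:ut} and the role
of compatibility conditions belong to the classical theory of analytic semigroups
\cite{Sin,Lun}. Lemma~\ref{lem:split} is the usual cut-off estimate of interpolation
theory. The use of half time derivatives and Fourier analysis in time to obtain maximal
regularity can be found in \cite{AE,DZ}. The final fixed point and monotonicity arguments
are those of \cite{LL}, as in \cite{ADLT}.

The paper is organized as follows. The rest of this section fixes the setting and states the
theorem. Section~\ref{sec:heat} deals with the weighted heat equation.
Sections~\ref{sec:FP} and~\ref{sec:HJ} treat the Fokker-Planck and Hamilton-Jacobi equations
separately, and Section~\ref{sec:MFG} couples them.

\subsection{Networks and function spaces}

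\subsubsection{The geometry}

The network $\Gamma\subset\R^n$ is a connected union of finitely many closed segments
$\Gamma_\alpha$, $\alpha\in\cA$, which meet only at their endpoints. These endpoints are the
vertices $\nu_i$, $i\in I$, and $\cA_i=\{\alpha:\nu_i\in\Gamma_\alpha\}$. Each edge is
oriented and parametrized by arc length, and $\partial$ is the derivative along the edges.
We set $n_{i\alpha}=1$ if $\Gamma_\alpha$ ends at $\nu_i$ and $n_{i\alpha}=-1$ if it starts
there. The outward derivative is
$\partial_\alpha u(\nu_i)=n_{i\alpha}\,\partial u|_{\Gamma_\alpha}(\nu_i)$. We fix $T>0$ and
write $Q=\Gamma\times(0,T)$.

Positive numbers $\mu_\alpha$ and $\gamma_{i\alpha}$, $\alpha\in\cA_i$, are given, and $\mu$
denotes the function equal to $\mu_\alpha$ on $\Gamma_\alpha$. The Kirchhoff condition reads
\begin{equation}\label{eq:K}
\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\partial_\alpha u(\nu_i)=0
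\qquad\text{for all }i\in I.
\end{equation}

\subsubsection{Function spaces}

The spaces $PC(\Gamma)=\prod_\alpha C(\Gamma_\alpha)$, with the sup norm
$\|\cdot\|_\infty$, and $H^k_b=\prod_\alpha H^k(\Gamma_\alpha)$ involve no condition at the
vertices. We set $H^k(\Gamma)=H^k_b\cap C(\Gamma)$ and
\[
V=H^1(\Gamma),\qquad
W=\Big\{w\in H^1_b:\ \frac{w|_{\Gamma_\alpha}(\nu_i)}{\gamma_{i\alpha}}
=\frac{w|_{\Gamma_\beta}(\nu_i)}{\gamma_{i\beta}}
\text{ for all } i\in I,\ \alpha,\beta\in\cA_i\Big\}.
\]
Both are closed subspaces of $H^1_b$. The set $D$ consists of the functions of $C(\Gamma)$
which are $C^2$ on each closed edge and satisfy \eqref{eq:K}. The set of probability
densities on $\Gamma$ is $\cM$.

If $O$ is relatively open in $\Gamma\times[0,T]$, then $v\in C^{2,1}(O)$ means that $v$ is
continuous on $O$ and that $\partial v$, $\partial^2v$, $\partial_tv$ exist and are
continuous on each set $O\cap(\Gamma_\alpha\times[0,T])$.

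\subsection{The MFG system on $\Gamma$}

We refer to \cite{ADLT} for the control problem which leads to the system
\begin{equation}\label{eq:MFG}
\begin{cases}
-\partial_tv-\mu\partial^2v+H(x,\partial v)=\ccV[m(t)] &\text{in the edges},\\[2pt]
\partial_tm-\mu\partial^2m-\partial\big(m\,\partial_pH(x,\partial v)\big)=0
 &\text{in the edges},\\[2pt]
v(t)\in V\text{ satisfies \eqref{eq:K}},\qquad m(t)\in W,\\[2pt]
\displaystyle\sum_{\alpha\in\cA_i}n_{i\alpha}
\big(\mu\partial m+m\,\partial_pH(x,\partial v)\big)\big|_{\Gamma_\alpha}(\nu_i,t)=0
 &\text{for } i\in I,\\
v(T)=v_T,\qquad m(0)=m_0.
\end{cases}
\end{equation}

\subsection{Assumptions and main results}

\subsubsection{Running assumptions (H)}

\begin{itemize}
\item[] (Hamiltonian) On each edge, $H$ is given by a function
$H^\alpha\in C^1(\Gamma_\alpha\times\R)$, convex in $p$, with
$|\partial_pH^\alpha|\le C_0$.
\item[] (Coupling) The map $\ccV:L^2(\Gamma)\to L^2(\Gamma)$ is continuous and
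$\|\ccV[m]\|_{L^2}\le C(1+\|m\|_{L^2})$.
\item[] (Data) $v_T\in V$ and $m_0\in L^2(\Gamma)\cap\cM$.
\end{itemize}
In \cite{ADLT}, (H) also includes growth bounds on $H$ and $\partial_xH$ and a
normalization of the $\gamma_{i\alpha}$. We do not need to assume them.

\subsubsection{Further assumptions on the coupling}

The coupling is \emph{strictly increasing} if
$\int_\Gamma(m_1-m_2)(\ccV[m_1]-\ccV[m_2])\,dx>0$ for all distinct
$m_1,m_2\in L^2(\Gamma)\cap\cM$. It is \emph{smoothing} if it takes values in $H^1_b$ and,
for all $m_1,m_2\in L^2(\Gamma)$,
\begin{equation}\label{eq:S}
\|\ccV[m_1]-\ccV[m_2]\|_{H^1_b}\le
C\sup\Big\{\int_\Gamma(m_1-m_2)w\,dx:\ \|w\|_{H^1_b}\le1\Big\}.
\end{equation}
Since $W\subset H^1_b$, this holds when $\ccV$ is Lipschitz from $W'$ to $H^1_b$, which is
the assumption of \cite{ADLT}.

\subsubsection{Definition of solutions and main result}

\begin{defn}\label{def:weak}
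Let $f\in L^2(Q)$ and $b\in L^\infty(Q)$. A weak solution of the Hamilton-Jacobi equation
with source $f$ is a function $v\in L^2(0,T;H^2(\Gamma))\cap C([0,T];V)$ with
$\partial_tv\in L^2(Q)$, $v(T)=v_T$ and
\begin{equation}\label{eq:HJ}
\int_\Gamma\big(-\partial_tv\,w+\mu\,\partial v\,\partial w+H(x,\partial v)w\big)dx
=\int_\Gamma fw\,dx\qquad\text{for all }w\in W,\text{ a.e. }t.
\end{equation}
A weak solution of the Fokker-Planck equation with drift $b$ is a function
$m\in L^2(0,T;W)\cap C([0,T];L^2(\Gamma))$ with $\partial_tm\in L^2(0,T;V')$, $m(0)=m_0$ and
\begin{equation}\label{eq:FP}
\frac d{dt}\int_\Gamma mw\,dx+\int_\Gamma(\mu\,\partial m+bm)\,\partial w\,dx=0
\qquad\text{for all }w\in V,\text{ a.e. }t.
\end{equation}
A weak solution of \eqref{eq:MFG} is a pair $(v,m)$ of such solutions, with
$f(t)=\ccV[m(t)]$, $b=\partial_pH(\cdot,\partial v)$ and $m(t)\in\cM$ for all $t$.
\end{defn}

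\begin{thm}\label{thm:main}
Assume (H).
\begin{itemize}
\item[(i)] (Existence) System \eqref{eq:MFG} has a weak solution.
\item[(ii)] (Uniqueness) It has only one if $\ccV$ is strictly increasing.
\item[(iii)] (Regularity) Let $(v,m)$ be any weak solution.
\begin{itemize}
\item[(a)] Suppose that $\ccV$ is smoothing and $v_T\in D$. Let $\Sigma$ be the set of
vertices at which the function
\begin{equation}\label{eq:kappa}
\mu\partial^2v_T-H(\cdot,\partial v_T)+\ccV[m(T)]\ \in PC(\Gamma)
\end{equation}
has a jump. Then $v$ is $C^{2,1}$, with bounded derivatives, on $\Gamma\times[0,T]$ minus
the finite set $\Sigma\times\{T\}$. Moreover, $v\in C^{2,1}(\Gamma\times[0,T])$ if and only
if $\Sigma=\emptyset$.
\item[(b)] Suppose that each $\partial_pH^\alpha$ is Lipschitz on $\Gamma_\alpha\times\R$
and $m_0\in W$. Then
\[
m\in C([0,T];W)\cap H^1(0,T;L^2(\Gamma))\cap L^2(0,T;H^2_b).
\]
\end{itemize}
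\end{itemize}
\end{thm}

\begin{rem}[A necessary correction]
In \cite{ADLT}, $v\in C^{2,1}(\Gamma\times[0,T])$ is asserted for all $v_T\in D$ of class
$C^{2+\eta}$ on each edge, with no condition on \eqref{eq:kappa}. This is false. Take
$\Gamma=[-1,1]$ with vertices $-1,0,1$, and $\mu=1$, $\gamma_{i\alpha}=1/\sharp\cA_i$, $H=0$,
$\ccV=0$, $m_0=1/2$,
\[
v_T(x)=0\ \text{ on }[-1,0],\qquad v_T(x)=x^2(3-2x)\ \text{ on }[0,1].
\]
All the hypotheses of \cite{ADLT} hold. If $v$ were in $C^{2,1}(\Gamma\times[0,T])$, the
equation would extend to $(0,T)$ from both edges, and $-\partial_tv(0,T)$ would equal both
$0$ and $6$. The compatibility of the data is not checked in \cite{ADLT} when the theorem of
\cite{Below} is applied.

Apart from the points of $\Sigma\times\{T\}$, Theorem~\ref{thm:main} contains the whole
original statement. It is stronger in that (a) needs no H\"older condition on
$\partial^2v_T$, and (b) needs none of the hypotheses of (a).
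\end{rem}

\section{Preliminary: a weighted heat equation on the network}\label{sec:heat}

\subsection{The operator and its semigroup}

Let $\varphi$ be affine on each edge, with
$\varphi|_{\Gamma_\alpha}(\nu_i)=\gamma_{i\alpha}$, and let $c=\mu\,\partial\varphi/\varphi$.
Then $\varphi$ is positive, the functions $\varphi$, $1/\varphi$ and $c$ are smooth on each
closed edge, and $W=\varphi V$. We give $L^2(\Gamma)$ and $V$ the scalar products
\[
(u,w)_0=\int_\Gamma uw\,\varphi\,dx,\qquad
(u,w)_1=\int_\Gamma(uw+\mu\,\partial u\,\partial w)\,\varphi\,dx,
\]
which are equivalent to the usual ones. The embedding $V\subset L^2(\Gamma)$ is dense and
compact. By the spectral theorem, there are a $(\cdot,\cdot)_0$-orthonormal basis
$(e_k)_{k\ge1}\subset V$ of $L^2(\Gamma)$ and numbers $1\le\lambda_k\to\infty$ such that
$(e_k,w)_1=\lambda_k(e_k,w)_0$ for all $w\in V$.

For $s\in\R$, let $X_s$ be the Hilbert space of series $u=\sum u_ke_k$ with
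$|u|_s^2:=\sum\lambda_k^su_k^2<\infty$. Thus $X_0=L^2(\Gamma)$ and $X_1=V$. Also
$X_{-1}=V'$, through the pairing $\langle g,w\rangle=\sum g_kw_k$ which extends
$(\cdot,\cdot)_0$. Define
\[
Au=\sum\lambda_ku_ke_k,\qquad S(t)u=\sum e^{-\lambda_kt}u_ke_k .
\]
Then $\langle Au,w\rangle=(u,w)_1$ for $u,w\in V$, and $S$ is a strongly continuous
semigroup on each $X_s$. Finally, we define a bounded operator $\partial^*:X_0\to X_{-1}$ by
$\langle\partial^*F,w\rangle=(F,\partial w)_0$.

\begin{lem}\label{lem:ell}
If $u\in V$, $F\in H^1_b$ and $h:=Au+\partial^*F\in X_0$, then $u\in H^2(\Gamma)$ and
\[
\|u\|_{H^2_b}\le C\big(|u|_1+\|F\|_{H^1_b}+|h|_0\big).
\]
The space $X_2$ consists of the functions $u\in H^2(\Gamma)$ satisfying \eqref{eq:K}. For
such $u$, we have $Au=u-\mu\partial^2u-c\,\partial u$ and $\|u\|_{H^2_b}\le C|u|_2$.
\end{lem}

\begin{proof}
Test functions supported inside an edge give
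$\partial\big(\varphi(\mu\partial u+F)\big)=\varphi(u-h)$ on that edge. This proves the
first assertion and, with $F=0$, the continuous embedding $X_2\subset H^2(\Gamma)$. For
$u\in H^2(\Gamma)$ and $w\in V$, integration by parts gives
\[
\langle Au,w\rangle=(u-\mu\partial^2u-c\,\partial u,w)_0
+\sum_{i\in I}w(\nu_i)\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\partial_\alpha u(\nu_i).
\]
This is continuous in $w$ for the $L^2$ norm exactly when \eqref{eq:K} holds.
\end{proof}

The next lemma is our tool for functions with jumps.

\begin{lem}\label{lem:split}
For $0<t\le T$, every $w\in H^1_b$ can be written $w=y+z$ with $y\in V$ and
\[
|y|_1\le Ct^{-1/4}\|w\|_{H^1_b},\qquad |z|_0\le Ct^{1/4}\|w\|_{H^1_b}.
\]
\end{lem}

\begin{proof}
On each edge, let $d$ be the distance to the nearer endpoint and
$\chi=\min(1,d/\sqrt t)$. The function $y=\chi w$ vanishes at the vertices, so $y\in V$.
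Both $1-\chi$ and $\partial\chi$ vanish outside a set of measure at most $C\sqrt t$. The
bounds follow from $|\partial\chi|\le t^{-1/2}$ and $\|w\|_\infty\le C\|w\|_{H^1_b}$.
\end{proof}

\begin{lem}
For $0<t\le T$, $s\in\R$ and $r\ge0$,
\begin{gather}
|S(t)w|_{s+r}\le C_r\,t^{-r/2}|w|_s,\label{eq:sm0}\\
\|S(t)w\|_\infty\le Ct^{-3/4}|w|_{-1},\qquad
\|\partial S(t)w\|_\infty\le Ct^{-3/4}|w|_0,\label{eq:sm1}\\
\|AS(t)w\|_\infty\le Ct^{-5/4}|w|_0,\qquad
\|AS(t)w\|_\infty\le Ct^{-1}\|w\|_{H^1_b}.\label{eq:sm2}
\end{gather}
\end{lem}

\begin{proof}
Estimate \eqref{eq:sm0} holds because $(\lambda t)^{r/2}e^{-\lambda t}$ is bounded. By
\eqref{eq:agmon} and Lemma~\ref{lem:ell}, we have $\|u\|_\infty^2\le C|u|_0|u|_1$ and
$\|\partial u\|_\infty^2\le C|u|_1|u|_2$. Combined with \eqref{eq:sm0}, this gives
\eqref{eq:sm1} and the first bound in \eqref{eq:sm2}. For the second, split $w$ by
Lemma~\ref{lem:split}:
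\[
\|AS(t)w\|_\infty\le\|S(t)Ay\|_\infty+\|AS(t)z\|_\infty
\le Ct^{-3/4}|y|_1+Ct^{-5/4}|z|_0\le Ct^{-1}\|w\|_{H^1_b}.\qedhere
\]
\end{proof}

\subsection{Lipschitz perturbations of the heat equation}

For $s\in\{0,1\}$, let
\[
E_s=L^2(0,T;X_{s+1})\cap H^1(0,T;X_{s-1}).
\]
If $u\in E_s$, the inequality $\sup_tu_k^2\le\int_0^T(T^{-1}u_k^2+2|u_k\dot u_k|)\,dt$ gives
$\sum_k\lambda_k^s\sup_tu_k^2\le C\|u\|_{E_s}^2$. Hence $E_s$ embeds continuously in
$C([0,T];X_s)$, and the partial sums of $\sum u_ke_k$ converge to $u$ in both spaces.
Passing to the limit from the partial sums, we get
\begin{equation}\label{eq:ibp}
(u(T),w(T))_0-(u(0),w(0))_0
=\int_0^T\big(\langle\partial_tu,w\rangle+\langle\partial_tw,u\rangle\big)dt
\qquad\text{for }u,w\in E_0.
\end{equation}

\begin{thm}\label{thm:picard}
Let $s\in\{0,1\}$ and $u_0\in X_s$. Let $N(t,\cdot):X_s\to X_{s-1}$ be $L$-Lipschitz for
a.e.\ $t$, with $N(\cdot,w)\in L^2(0,T;X_{s-1})$ for each $w\in X_s$. Then the problem
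\[
\partial_tu+Au=N(t,u),\qquad u(0)=u_0,
\]
has a unique solution $u\in E_s$. With $g(t)=N(t,u(t))$, it satisfies
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u_0+\int_0^tS(r)g(t-r)\,dr.
\end{equation}
Moreover, for every $z\in E_s$,
\begin{equation}\label{eq:stab}
\|u-z\|_{E_s}\le C(L,T)\Big(|u_0-z(0)|_s
+\|\partial_tz+Az-N(\cdot,z)\|_{L^2(0,T;X_{s-1})}\Big).
\end{equation}
\end{thm}

\begin{proof}
First let $N(t,u)=g(t)$. The equation means $\dot u_k+\lambda_ku_k=g_k$ for all $k$, so its
only possible solution is \eqref{eq:duhamel}. Square the $k$-th equation, multiply by
$\lambda_k^{s-1}$, integrate and sum:
\begin{equation}\label{eq:energy}
|u(t)|_s^2+\int_0^t\big(|\partial_tu|_{s-1}^2+|u|_{s+1}^2\big)
=|u_0|_s^2+\int_0^t|g|_{s-1}^2.
\end{equation}
In particular $u\in E_s$.

In general, for $w\in C([0,T];X_s)$, let $\Phi w\in E_s$ be the solution with
$g=N(\cdot,w)$. By \eqref{eq:energy},
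$|\Phi w(t)-\Phi\tilde w(t)|_s^2\le L^2\int_0^t|w-\tilde w|_s^2$. So $\Phi^j$ is Lipschitz on
$C([0,T];X_s)$ with constant $((L^2T)^j/j!)^{1/2}$, and $\Phi$ has a unique fixed point.

Finally, let $R=\partial_tz+Az-N(\cdot,z)$ and write \eqref{eq:energy} for $u-z$. Its
right-hand side is at most
$|u_0-z(0)|_s^2+2\int_0^T|R|_{s-1}^2+2L^2\int_0^t|u-z|_s^2$, and Gronwall's lemma gives
\eqref{eq:stab}.
\end{proof}

\section{The Fokker-Planck equation}\label{sec:FP}

Set $\rho=m/\varphi$ and $B=b+c$. Then
\[
\int_\Gamma mw\,dx=(\rho,w)_0,\qquad
\mu\,\partial m+bm=\varphi\,(\mu\,\partial\rho+B\rho).
\]
Therefore $m$ is a weak solution of \eqref{eq:FP} if and only if $\rho\in E_0$ and
\begin{equation}\label{eq:FPa}
\partial_t\rho+A\rho=\rho-\partial^*(B\rho),\qquad\rho(0)=\rho_0:=m_0/\varphi.
\end{equation}

\subsection{Existence and uniqueness for the Fokker-Planck equation}

\begin{thm}\label{thm:FP}
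Let $m_0\in L^2(\Gamma)$, $M>0$ and $K_M=\{b\in L^2(Q):|b|\le M\text{ a.e.}\}$. For each
$b\in K_M$, problem \eqref{eq:FP} has a unique weak solution. The map $b\mapsto m$ is bounded
and continuous from $K_M\subset L^2(Q)$ to $C([0,T];L^2(\Gamma))$. The mass
$\int_\Gamma m(t)\,dx$ is constant, and $m\ge0$ if $m_0\ge0$.
\end{thm}

\begin{proof}
The right-hand side of \eqref{eq:FPa} is Lipschitz in $\rho$ from $X_0$ to $X_{-1}$,
uniformly for $b\in K_M$. So Theorem~\ref{thm:picard} applies with $s=0$, and
\eqref{eq:stab} with $z=0$ gives a uniform bound. Let $b^j\to b$ in $K_M$, with solutions
$\rho^j$ and $\rho$. By \eqref{eq:stab} with $z=\rho$ and dominated convergence,
\[
\|\rho^j-\rho\|_{E_0}\le C\|(b^j-b)\rho\|_{L^2(Q)}\to0 .
\]
Taking $w=1$ in \eqref{eq:FP} shows that the mass is constant.

Let $\rho^-=\max(-\rho,0)\in L^2(0,T;V)$. We have
$|\rho^-(t)|_0^2-|\rho^-(0)|_0^2=-2\int_0^t\langle\partial_t\rho,\rho^-\rangle$. Indeed, this
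holds for the partial sums of $\rho$. Their negative parts converge to $\rho^-$ in
$C([0,T];X_0)$ and, being bounded in $L^2(0,T;V)$, weakly in that space. If $m_0\ge0$, then
\eqref{eq:FPa} and Young's inequality give
\[
|\rho^-(t)|_0^2
=-2\int_0^t\!\!\int_\Gamma\big(\mu|\partial\rho^-|^2+B\rho^-\partial\rho^-\big)\varphi
\le C\int_0^t|\rho^-|_0^2,
\]
and $\rho^-=0$ by Gronwall's lemma.
\end{proof}

For $b=-c$, the solution of \eqref{eq:FPa} is $e^tS(t)\rho_0$. Since $A1=1$, we deduce that
\begin{equation}\label{eq:markov}
S(t)\text{ preserves order},\qquad S(t)1=e^{-t},\qquad
\|S(t)w\|_\infty\le\|w\|_\infty.
\end{equation}

\subsection{Regularity for the Fokker-Planck equation}

\begin{thm}\label{thm:FPreg}
Let $m_0\in W$ and $b=\beta(x,\partial v)$, where $v\in E_1$ and $\beta$ is bounded and
Lipschitz on each $\Gamma_\alpha\times\R$. Then the weak solution of \eqref{eq:FP} belongs to
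$C([0,T];W)\cap H^1(0,T;L^2(\Gamma))\cap L^2(0,T;H^2_b)$.
\end{thm}

\begin{proof}
\emph{Step 1: $\rho$ is bounded.} The source $G=\rho-\partial^*(B\rho)$ lies in
$L^\infty(0,T;X_{-1})$, and $\rho_0\in V$. By \eqref{eq:duhamel}, \eqref{eq:markov} and
\eqref{eq:sm1}, $\|\rho(t)\|_\infty\le\|\rho_0\|_\infty+C\int_0^Tr^{-3/4}dr$. As $B$ and
$\rho$ are both bounded and $\beta$ is Lipschitz, we obtain
\begin{gather}
|\partial(B\rho)|\le C\big(1+|\partial\rho|+|\partial^2v|\big),
\quad\text{so that}\quad B\rho\in L^2(0,T;H^1_b),\label{eq:Bx}\\
|G(t)-G(t')|_{-1}\le C\big(|\rho(t)-\rho(t')|_0+|v(t)-v(t')|_1\big).\label{eq:Gt}
\end{gather}

\emph{Step 2: $G$ has half a time derivative.} Extend $\rho$, $v$ and $G$ to even
$2T$-periodic functions of $t$. This preserves $H^1$ regularity in time and \eqref{eq:Gt}.
For a periodic function $w=\sum_\omega\hat w(\omega)e^{\mathrm i\omega t}$, where
$\omega\in\frac\pi T\mathbb Z$, Parseval's identity and
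$\int_0^\infty|e^{\mathrm i\omega\tau}-1|^2\tau^{-2}d\tau=\pi|\omega|$ give
\[
[w]_s^2:=\sum_\omega|\omega|\,|\hat w(\omega)|_s^2
=\frac1{2\pi T}\int_0^\infty\!\!\int_{-T}^T|w(t+\tau)-w(t)|_s^2\,dt\,\frac{d\tau}{\tau^2}.
\]
Since $2|\omega|\,|\hat w|_s^2\le\omega^2|\hat w|_{s-1}^2+|\hat w|_{s+1}^2$, the series is
finite for the extension of any $w\in E_s$. Thus $[\rho]_0$ and $[v]_1$ are finite. The
integral expression and \eqref{eq:Gt} then give $[G]_{-1}<\infty$.

\emph{Step 3: conclusion.} Define a real periodic solution of $\partial_tz+Az=G$ by
$\hat z(\omega)=(\mathrm i\omega+A)^{-1}\hat G(\omega)$. From
$\omega^2+\lambda_k^2\ge\max(\lambda_k^2,|\omega|\lambda_k)$, we get
\[
|\hat z(\omega)|_1^2\le|\hat G(\omega)|_{-1}^2,\qquad
\omega^2|\hat z(\omega)|_0^2\le|\omega|\,|\hat G(\omega)|_{-1}^2 .
\]
Hence $z\in L^2(0,T;V)\cap H^1(0,T;X_0)$. Now
$Az+\partial^*(B\rho)=\rho-\partial_tz\in L^2(Q)$, so $z\in L^2(0,T;H^2_b)$ by \eqref{eq:Bx}
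and Lemma~\ref{lem:ell}. Lemma~\ref{lem:emb} gives $z\in C([0,T];H^1_b)$, and
$z\in C([0,T];V)$ because $V$ is closed in $H^1_b$.

On $(0,T)$, the difference $\rho-z\in E_0$ solves the homogeneous equation. It therefore
equals $S(t)(\rho_0-z(0))$, which lies in $E_1$ since $\rho_0-z(0)\in V$. So
$\rho\in C([0,T];V)\cap H^1(0,T;X_0)\cap L^2(0,T;H^2_b)$, and we multiply by $\varphi$.
\end{proof}

\section{The Hamilton-Jacobi equation}\label{sec:HJ}

Reverse time by setting $u(t)=v(T-t)$ and $\tilde f(t)=f(T-t)$. The test functions in
\eqref{eq:HJ} are the products $\varphi w$ with $w\in V$, and
$\mu\,\partial u\,\partial(\varphi w)=\varphi\,(\mu\,\partial u\,\partial w+c\,\partial u\,w)$.
By Lemma~\ref{lem:ell}, $v$ is therefore a weak solution if and only if $u\in E_1$ and
\begin{equation}\label{eq:HJa}
\partial_tu+Au=u-c\,\partial u-H(\cdot,\partial u)+\tilde f,\qquad u(0)=v_T.
\end{equation}
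For the direct implication, note that the equation gives $Au\in L^2(Q)$, that is,
$u\in L^2(0,T;X_2)$.

\subsection{Existence and uniqueness for the Hamilton-Jacobi equation}

\begin{thm}\label{thm:HJ}
For each $f\in L^2(Q)$, problem \eqref{eq:HJ} has a unique weak solution, and the map
$f\mapsto v$ is Lipschitz from $L^2(Q)$ to $E_1$.
\end{thm}

\begin{proof}
Since $H(\cdot,0)$ is bounded and $|\partial_pH|\le C_0$, the right-hand side of
\eqref{eq:HJa} is Lipschitz in $u$ from $X_1$ to $X_0$. Apply Theorem~\ref{thm:picard} with
$s=1$, taking for $z$ in \eqref{eq:stab} the solution with another source.
\end{proof}

\subsection{Regularity for the Hamilton-Jacobi equation}

\begin{thm}\label{thm:HJreg}
Let $v_T\in D$ and $f\in C^\theta([0,T];H^1_b)$ for some $\theta\in(0,1)$. Let $\Sigma$ be the
set of vertices at which $\kappa:=\mu\partial^2v_T-H(\cdot,\partial v_T)+f(T)$ has a jump.
Then the weak solution $v$ of \eqref{eq:HJ} is $C^{2,1}$, with bounded derivatives, outside
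$\Sigma\times\{T\}$. It belongs to $C^{2,1}(\Gamma\times[0,T])$ if and only if
$\Sigma=\emptyset$.
\end{thm}

\begin{proof}
Write the right-hand side of \eqref{eq:HJa} as $g=h+\tilde f$, where
$h=u-c\,\partial u-H(\cdot,\partial u)$. We know that $g\in C([0,T];X_0)$ and $v_T\in X_2$.
Also $g(0)-Av_T=\kappa$, by Lemma~\ref{lem:ell}.

\emph{Step 1: regularity of the source.} By \eqref{eq:duhamel},
\[
\partial u(t)=\partial S(t)v_T+\int_0^t\partial S(r)g(t-r)\,dr.
\]
The first term is continuous in $t$ with values in $PC(\Gamma)$, because $v_T\in X_2$. The
integrand is continuous in $(r,t)$ for $0<r\le t$, with values in $PC(\Gamma)$, and its norm
is at most $Cr^{-3/4}$ by \eqref{eq:sm1}. By dominated convergence,
\begin{equation}\label{eq:gcont}
\partial u\in C([0,T];PC(\Gamma)),\qquad\text{hence}\qquad g\in C([0,T];PC(\Gamma)).
\end{equation}
Next, \eqref{eq:duhamel} and \eqref{eq:sm0} give
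$|u(t)|_{5/3}\le|v_T|_2+C\int_0^Tr^{-5/6}dr$. For $0\le t<t+\tau\le T$, we have
\[
u(t+\tau)-u(t)=(S(\tau)-1)u(t)+\int_0^\tau S(r)g(t+\tau-r)\,dr.
\]
Since $1-e^{-\lambda\tau}\le(\lambda\tau)^{1/3}$, it follows that
\begin{equation}\label{eq:hold}
|h(t+\tau)-h(t)|_0\le C|u(t+\tau)-u(t)|_1
\le C\tau^{1/3}|u(t)|_{5/3}+C\tau^{1/2}\le C\tau^{1/3}.
\end{equation}

\emph{Step 2: positive times.} Insert \eqref{eq:duhamel} in $\partial_tu=g-Au$ and use
$\int_0^tAS(r)g(t)\,dr=g(t)-S(t)g(t)$. This gives, in $X_{-2}$,
\begin{equation}\label{eq:ut}
\partial_tu(t)=S(t)\kappa+S(t)\big(g(t)-g(0)\big)
+\int_0^tAS(r)\big(g(t)-g(t-r)\big)\,dr.
\end{equation}
Apply the first bound of \eqref{eq:sm2} to the increment of $h$, using \eqref{eq:hold}, and
the second bound to the increment of $\tilde f$:
\[
\big\|AS(r)\big(g(t)-g(t-r)\big)\big\|_\infty\le C\big(r^{-11/12}+r^{\theta-1}\big).
\]
This bound is integrable. For $0<r\le t$, the integrand is continuous in $(r,t)$ with values
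in $V\subset C(\Gamma)$. So the integral in \eqref{eq:ut} belongs to $C([0,T];C(\Gamma))$ and
vanishes at $t=0$. The other two terms belong to $C((0,T];V)$ by \eqref{eq:sm0}, and they are
uniformly bounded by \eqref{eq:markov} and \eqref{eq:gcont}.

Hence $u\in C^1((0,T];C(\Gamma))$ and $\partial_tu$ is bounded. For each $t>0$, we have
$Au(t)=g(t)-\partial_tu(t)\in X_0$. By Lemma~\ref{lem:ell}, $u(t)$ satisfies \eqref{eq:K} and
\begin{equation}\label{eq:uxx}
\mu\partial^2u=\partial_tu+H(\cdot,\partial u)-\tilde f .
\end{equation}
So $\partial^2u$ is bounded and continuous on each $\Gamma_\alpha\times(0,T]$.

\emph{Step 3: the time $t=0$.} By \eqref{eq:markov}, \eqref{eq:gcont} and Step 2, the last
two terms of \eqref{eq:ut} tend to $0$ uniformly as $t\to0$. Let
$x_0\in\Gamma\setminus\Sigma$ and $\varepsilon>0$. Since $\kappa$ is bounded and continuous
at $x_0$, there is $M$ such that
$|\kappa(x)-\kappa(x_0)|\le\psi(x):=\varepsilon+M|x-x_0|$. By \eqref{eq:markov},
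\[
|S(t)\kappa-e^{-t}\kappa(x_0)|\le S(t)\psi .
\]
As $\psi\in V$, the right-hand side tends to $\psi$ in $V$, hence uniformly. Since
$\varepsilon$ is arbitrary, $\partial_tu(x,t)\to\kappa(x_0)$ as $(x,t)\to(x_0,0)$. Thus
$\partial_tu(\cdot,0)$ exists and equals $\kappa$ outside $\Sigma$, and $\partial_tu$ is
continuous outside $\Sigma\times\{0\}$. By the definition of $\kappa$, \eqref{eq:uxx} also
holds at $t=0$, so $\partial^2u$ has the same continuity on each edge.

Conversely, if $u\in C^{2,1}(\Gamma\times[0,T])$, let $t\to0$ in \eqref{eq:uxx}. We find
$\kappa|_{\Gamma_\alpha}(\nu_i)=\partial_tu(\nu_i,0)$ for all $\alpha\in\cA_i$, so
$\Sigma=\emptyset$.
\end{proof}

\section{Existence, uniqueness and regularity for the MFG system}\label{sec:MFG}

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}]
The set $K=K_{C_0}$ is closed and convex in $L^2(Q)$. Define $\Psi:K\to K$ as the composition
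\[
b\ \longmapsto\ m\ \longmapsto\ f=\ccV[m(\cdot)]\ \longmapsto\ v\ \longmapsto\
\partial_pH(\cdot,\partial v),
\]
where $m$ solves \eqref{eq:FP} and $v$ solves \eqref{eq:HJ}. The first and third maps are
continuous by Theorems~\ref{thm:FP} and~\ref{thm:HJ}. By (H) and dominated convergence, the
second is continuous from $C([0,T];L^2(\Gamma))$ to $L^2(Q)$. The fourth is continuous from
$L^2(0,T;V)$ to $L^2(Q)$, because $\partial_pH$ is bounded and continuous in $p$.

As $b$ ranges over $K$, $m$ stays bounded in $C([0,T];L^2(\Gamma))$, hence $f$ in $L^2(Q)$
and $v$ in $E_1$. By Lemma~\ref{lem:AL}, $v$ stays in a compact subset of $L^2(0,T;V)$, so
$\Psi(K)$ is relatively compact. Schauder's theorem \cite[Corollary 11.2]{GT} states that a
continuous self-map of a nonempty closed convex subset of a Banach space with relatively
compact image has a fixed point. At a fixed point of $\Psi$, the pair $(v,m)$ solves
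\eqref{eq:MFG}, and $m(t)\in\cM$ by Theorem~\ref{thm:FP}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}]
Let $(v_1,m_1)$ and $(v_2,m_2)$ be weak solutions, and let $\bar v=v_1-v_2$,
$\bar m=m_1-m_2$. Test the difference of the equations \eqref{eq:HJ} with $\bar m(t)\in W$,
and the difference of the equations \eqref{eq:FP} with $\bar v(t)\in V$. Subtract and
integrate in time. The terms $\mu\,\partial\bar v\,\partial\bar m$ cancel. The time
derivatives disappear by \eqref{eq:ibp}, applied to $\bar v$ and $\bar m/\varphi$, because
$\bar v(T)=0$ and $\bar m(0)=0$. What remains is
\[
\int_Q\Big(\bar m\,\big(\ccV[m_1]-\ccV[m_2]\big)
+m_1R(x,\partial v_1,\partial v_2)+m_2R(x,\partial v_2,\partial v_1)\Big)\,dx\,dt=0,
\]
where $R(x,p,q)=H(x,q)-H(x,p)-\partial_pH(x,p)(q-p)$. We have $R\ge0$ by convexity, and
$m_1,m_2\ge0$. Since $\ccV$ is strictly increasing, $m_1(t)=m_2(t)$ for a.e.\ $t$. Then
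$v_1=v_2$ by Theorem~\ref{thm:HJ}.
\end{proof}

\begin{proof}[Proof of regularity in Theorem~\ref{thm:main}]
Since $v\in E_1$, assertion (b) is Theorem~\ref{thm:FPreg} with $\beta=\partial_pH$.

For (a), recall that $\rho=m/\varphi\in E_0$. The increment $\delta=\rho(t+\tau)-\rho(t)$
therefore satisfies $|\delta|_{-1}\le C\tau^{1/2}$ and $|\delta|_0\le C$. Split $w\in H^1_b$
by Lemma~\ref{lem:split}, with parameter $\tau$:
\[
\int_\Gamma\big(m(t+\tau)-m(t)\big)w\,dx=(\delta,y+z)_0
\le|\delta|_{-1}|y|_1+|\delta|_0|z|_0\le C\tau^{1/4}\|w\|_{H^1_b}.
\]
By \eqref{eq:S}, $\ccV[m(\cdot)]\in C^{1/4}([0,T];H^1_b)$, and Theorem~\ref{thm:HJreg}
applies.
\end{proof}

\appendix
\section{Standard embeddings}\label{app}

\begin{lem}[Aubin-Lions, {\cite[Chapter 1, Theorem 5.1]{Lions}}]\label{lem:AL}
Let $Y_0\subset Y\subset Y_1$ be Hilbert spaces, the first embedding being compact and the
second continuous. Then $L^2(0,T;Y_0)\cap H^1(0,T;Y_1)$ embeds compactly in $L^2(0,T;Y)$.
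\end{lem}

We use it with $X_2\subset X_1\subset X_0$, where compactness follows from
$\lambda_k\to\infty$.

\begin{lem}\label{lem:emb}
Let $J$ be a bounded interval. Then
\begin{equation}\label{eq:agmon}
\|w\|_{L^\infty(J)}^2\le C\|w\|_{L^2(J)}\|w\|_{H^1(J)}\qquad\text{for all }w\in H^1(J),
\end{equation}
and $L^2(0,T;H^2(J))\cap H^1(0,T;L^2(J))\subset C([0,T];H^1(J))$.
\end{lem}

The inequality follows from $\sup w^2\le\int_J(|J|^{-1}w^2+2|w\,\partial w|)$. For the
inclusion, see \cite[Section 5.9.2, Theorem 4]{Evans}.

\end{document}
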